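# Sharp inf-sup bounds for Taylor–Hood pairs of any order on anisotropic tensor-product meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Layers in incompressible flow are resolved with stretched elements, and a velocity–pressure pair has to remain inf-sup stable on them. We prove that the inf-sup constant of the Taylor–Hood pair $\mathbb Q_k^d\times\mathbb Q_{k-1}$, $k,d\ge2$, on a tensor-product mesh is at least $c\,k^{-(d-1)/2}(\kappa\gamma)^{1/2}$. Here $c$ depends only on $d$, and $\kappa,\gamma$ are explicit numbers computed from the one-dimensional partitions. None of the three exponents can be improved. On geometric boundary layer meshes the constant is of exact order $k^{-(d-1)/2}$, whatever the number of layers. We also treat edge patches with arbitrary normal refinement, and the pair $\mathbb P_k^2\times\mathbb P_{k-1}$ on triangulated patches.

## 1. Introduction

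Error bounds for mixed approximations of the Stokes problem involve the reciprocal of the discrete inf-sup constant. On shape regular meshes and for a fixed degree, this constant is understood for all the usual pairs [8]. A discretisation designed for boundary layers raises two further questions: how the constant depends on the stretching of the elements, and how it depends on the polynomial degree.

Most answers concern discontinuous pressures. For $\mathbb Q_k^d\times\mathbb Q_{k-2}$, the factor $k^{-(d-1)/2}$ is known from spectral and $hp$ methods [7, 19]. Anisotropic edge patches and geometric meshes with hanging nodes were analysed in [16, 17, 21]. Ainsworth and Coggins [2] identified the pressure mode responsible for instability on corner patches, and a stabilisation of this mode is given in [1]. Low order pairs are studied in [4].

The Taylor–Hood pair [20] has continuous pressures. Its stability on shape regular meshes, with constants depending on the degree, is proved in [9, 10, 13, 18, 22, 23]. A different family with continuous pressures, which is stable uniformly in the degree, was constructed in [3].

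On anisotropic meshes, Braack, Lube and Röhe [12] obtained stability when neighbouring cells have comparable sizes in each direction. Computations in [5, 17] show that stability can fail on other meshes. The closest work to ours is that of Barrenechea and Wachtel [6]. They proved uniform stability for $k=d=2$ on edge and corner patches with one or two layers of thin elements. They conjectured that further refinement of an edge patch does no harm, and they observed that refinement of a corner patch does. They left higher degrees and geometric refinement open.

This paper treats every degree, every dimension and arbitrary tensor-product partitions. The main result, Theorem 3, is an explicit lower bound together with upper bounds showing that its exponents are sharp. It answers the questions of [6] just mentioned, with the conjecture understood as a lower bound uniform in the refinement (Theorem 1). It also gives the exact rate of deterioration on refined corner patches. We know of no earlier proof of the sharp dependence on $k$ for this pair, even on uniform meshes.

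The proof expands the pressure in eigenfunctions of one-dimensional problems with point masses at the mesh nodes. This reduces the inf-sup condition to a one-dimensional estimate with a scale parameter. Tensor products of univariate Fortin operators are used as in [7, 16, 19]. The idea of controlling the mean pressure in a corner through continuity is taken from [6].

Section 2 fixes the notation. The results are stated in §3 and applied to model patches in §4. They are proved in §5, and triangles are treated in §6.

## 2. Preliminaries and notation

We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of $L^2(D)$, and $|\cdot|_{1,D}$ for the $H^1$ seminorm. The subscript is dropped when $D$ is the whole domain. The norm $\|\cdot\|_{-1}$ is dual to $|\cdot|_1$ on $H^1_0$. The mean of $q$ over $D$ is $\langle q\rangle_D$, and $\chi_D$ is the characteristic function of $D$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$.

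### 2.1. Finite element spaces

Let $I=(0,1)$, $\omega=I^d$ and $k\ge2$. For a partition $\mathcal T$ of $I$ into cells $K$ of length $h_K$, put
$$V_{\mathcal T}=\{v\in H^1_0(I): v|_K\in\mathbb P_k\ \ \forall K\},\qquad Q_{\mathcal T}=\{q\in H^1(I): q|_K\in\mathbb P_{k-1}\ \ \forall K\}.$$
A *patch* is a mesh $\mathcal P=\mathcal T_1\times\dots\times\mathcal T_d$ of $\omega$. With $V_i=V_{\mathcal T_i}$ and $Q_i=Q_{\mathcal T_i}$, the Taylor–Hood spaces are
$$\boldsymbol V_{\mathcal P}=[V_1\otimes\dots\otimes V_d]^d,\qquad M_{\mathcal P}=(Q_1\otimes\dots\otimes Q_d)\cap L^2_0(\omega).$$
We set
$$\Phi(q)=\sup_{\boldsymbol v\in\boldsymbol V_{\mathcal P}}\frac{(q,\operatorname{div}\boldsymbol v)}{|\boldsymbol v|_1},\qquad \beta_{\mathcal P}=\inf_{q\in M_{\mathcal P}}\frac{\Phi(q)}{\|q\|}.$$
Adding a constant to $q$ does not change $\Phi(q)$. Since $\|\operatorname{div}\boldsymbol v\|\le|\boldsymbol v|_1$ on $\boldsymbol H^1_0$, we have $\beta_{\mathcal P}\le1$.

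### 2.2. Two mesh parameters

Let $\mathcal T$ have at least two cells. The first parameter is
$$\kappa(\mathcal T)=\min\Big\{1,\ \min_{K}\ \max_{K'\text{ adjacent to }K}\frac{h_{K'}}{h_K}\Big\}.$$
It is small only if some cell is much longer than *all* its neighbours.

A *mesh interval* is an interval $J\subsetneq I$ whose endpoints are nodes of $\mathcal T$. At an endpoint $a\in\partial J\cap I$ two cells meet: $K_a^{\rm in}$ inside $J$ and $K_a^{\rm out}$ outside. Their lengths are $h_a^{\rm in}$ and $h_a^{\rm out}$. The second parameter is
$$\gamma(\mathcal T)=\min\Big\{1,\ \min_J\ \max_{a\in\partial J\cap I}\Big(\frac{h_a^{\rm in}}{k^2|J|}+\frac{k^2|J|}{h_a^{\rm out}}\Big)\Big\}.\tag{1}$$
It is small only if, for some $J$, the cell just inside each interior endpoint is much shorter than $k^2|J|$ and the cell just outside is much longer. The bracket in (1) is at least $2(h_a^{\rm in}/h_a^{\rm out})^{1/2}$.

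For a patch we put $\kappa=\min_i\kappa(\mathcal T_i)$ and $\gamma=\min_i\gamma(\mathcal T_i)$.

## 3. Main results

We begin with edge patches, in which one direction is refined and the others are fixed.

**Theorem 1.** *Let $d,k\ge2$, and let each of $\mathcal T_1,\dots,\mathcal T_{d-1}$ have at least two cells. There is $\beta>0$, depending only on $d$, $k$ and these partitions, such that $\beta_{\mathcal P}\ge\beta$ for every partition $\mathcal T_d$.*

**Remark 2.** For $k=d=2$ this gives the bound independent of the refinement level conjectured in [6, Remark 2]. It also covers the L-shaped "overlapped" patches of [6]. Such a patch is the union of two edge patches, $(h,1)\times I$ and $I\times(h,1)$, with $h\le\frac12$. Theorem 1 bounds the deviation of $q$ from its mean on each of them, and the two means are compared on $(h,1)^2$.

The next theorem allows refinement in all directions, and so includes corner patches. It needs one assumption.

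**Hypothesis 1.** Each of $\mathcal T_1,\dots,\mathcal T_d$ has at least two cells.

**Theorem 3.** *Let $d,k\ge2$ and assume Hypothesis 1. With constants depending only on $d$,*
$$c\,k^{-(d-1)/2}\sqrt{\kappa\gamma}\ \le\ \beta_{\mathcal P}\ \le\ C\,k^{-(d-1)/2}.\tag{2}$$
*If $\mathcal T_1=\mathcal T_2$, then also*
$$\beta_{\mathcal P}\le C\sqrt{\gamma(\mathcal T_1)}.\tag{3}$$

In particular, fix $k$ and consider a family of patches $\mathcal T\times\dots\times\mathcal T$ with $\kappa$ bounded below. Then $\beta_{\mathcal P}$ is of exact order $\sqrt\gamma$. The family is uniformly stable if and only if $\gamma$ is bounded below.

The lower bounds pass from patches to general domains.

**Corollary 4.** *Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with a conforming shape regular partition $\Xi$ into parallelograms or parallelepipeds. Consider a conforming refinement of $\Xi$ whose restriction to each $G\in\Xi$ is the affine image of a patch $\mathcal P_G$. On this mesh the Taylor–Hood pair has inf-sup constant at least $c\min_G\beta_{\mathcal P_G}$, where $c$ depends only on $\Omega$ and the shape regularity of $\Xi$.*

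## 4. Confirmation on model patches

In this section $a\simeq b$ means that $a/b$ is bounded above and below by positive constants. These depend only on $d$ and on any parameters shown as subscripts.

### 4.1. Meshes with bounded grading

Suppose that in each $\mathcal T_i$ the lengths of adjacent cells differ by a factor of at most $\rho$. Then $\kappa\ge\rho^{-1}$ and $\gamma\ge\rho^{-1/2}$, so
$$\beta_{\mathcal P}\simeq_\rho k^{-(d-1)/2}.$$
This covers uniform meshes. It also covers tensor products of geometric partitions with a fixed grading factor and any number of layers.

### 4.2. Geometric corner patches

From here to the end of §4, let $\mathcal P=\mathcal T\times\dots\times\mathcal T$. Let $\mathcal T$ have nodes $0=x_0<\dots<x_N=1$ and nondecreasing cell lengths $h_j=x_j-x_{j-1}$. At an interior left endpoint the bracket in (1) is at least $2$. Therefore
$$\kappa=\frac{h_{N-1}}{h_N},\qquad \gamma=\min\Big\{1,\ \min_{0<j<N}\Big(\frac{h_j}{k^2x_j}+\frac{k^2x_j}{h_{j+1}}\Big)\Big\}.\tag{4}$$
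For the nodes $0,\sigma^n,\dots,\sigma,\frac{1+\sigma}2,1$ with $0<\sigma\le\frac13$, we get $\kappa=1$ and $\gamma\ge2/(3k^2)$. Hence $\beta_{\mathcal P}\ge c\,k^{-(d+1)/2}$, uniformly in both $n$ and $\sigma$. The case $n=1$ shows that the corner cell need not be subdivided, as it is for a single corner patch in [6].

### 4.3. Refined corner patches

Let $h\le\frac12$. Divide $(0,h)$ into $n$ equal cells and $(h,1)$ into $m\ge2$ equal cells, with $h/n\le(1-h)/m$. By (4) and Theorem 3,
$$\beta_{\mathcal P}\simeq_k\min\{1,\ n^{-1}+mh\}^{1/2}.$$
This includes Shishkin meshes. For $m=2$ and $n=2^r$ it reads $\beta_{\mathcal P}\simeq_k(2^{-r}+h)^{1/2}$. The rate $2^{-r/2}$ appears as a lower bound in [6, Remark 11], where its sharpness is supported by computation. We see that it is attained, and that the decay stops at $h^{1/2}$.

### 4.4. An undivided long cell

Take $m=1$ in the preceding example, and fix $k$ and $n$. Then $\gamma\simeq_{k,n}1$ and $\kappa\simeq_n h$. We claim that $\beta_{\mathcal P}\simeq_{k,n}h^{1/2}$, so that the exponent of $\kappa$ in (2) is sharp as well. Only the upper bound needs proof.

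On $(h,1)$ let $z$ be the affine transplant of $L_k'$, where $L_k$ is the Legendre polynomial. Extend $z$ continuously by a constant to $(0,h)$. For $v\in V_{\mathcal T}$, integration by parts gives $|(z,v)_{(h,1)}|\le|v(h)|$. Since $|v|\le h^{1/2}\|v'\|$ on $[0,h]$, we obtain $|(z,v)|\le C_kh^{1/2}\|v'\|$.

For $q=z(x_1)z(x_2)$ it follows that
$$|(q,\partial_1v_1)|=|(\partial_1q,v_1)|\le C_kh^{1/2}\|\partial_2v_1\|.$$
The second component is estimated in the same way, and the others contribute nothing. As $\|q-\langle q\rangle_\omega\|\ge c_k$, the claim follows. The rate $h^{1/2}$ is the one seen in the first column of [6, Table 2].

## 5. Proofs on rectangular meshes

### 5.1. Preliminary results

On $(-1,1)$ let $\Pi_n$ be the $L^2$ projection onto $\mathbb P_n$. Recall that $\|L_n\|^2=2/(2n+1)$ and $\|L_n'\|^2=n(n+1)$. For $n\ge1$ define the Radau and Lobatto polynomials
$$R_n=\tfrac12(L_{n-1}+L_n),\qquad \ell_n=\frac{2R_n'+nL_n}{n(n+1)}.$$
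Both lie in $\mathbb P_n$, equal $1$ at $1$ and vanish at $-1$. From $R_n'=\sum_{j<n}(j+\frac12)L_j$ we obtain
$$(v,R_n')=(\Pi_{n-1}v)(1),\qquad (\ell_n,p)=\frac{2p(1)}{n(n+1)}\quad(p\in\mathbb P_{n-1}),\tag{5}$$
$$\|R_n\|^2\le\frac1n,\quad \|R_n'\|^2=\frac{n^2}2,\quad \|\ell_n\|^2=\frac4{(n+1)(2n+1)},\quad \|\ell_n'\|^2\le6n^2.\tag{6}$$
The last bound uses the inverse inequality $\|p'\|\le\sqrt3\,n^2\|p\|$ on $\mathbb P_n$ [15]. The Gauss–Lobatto exactness behind (5) is also the basis of [13, 18, 23].

If $a$ is an endpoint of a cell $K$, then $p^{K,a}$ denotes the affine transplant of $p$ to $K$ that takes $1$ to $a$, extended by zero. For $p\in\mathbb P_n$ and $v\in H^1(J)$ we have the trace inequalities
$$p(a)^2\le\frac{(n+1)^2}{h_K}\|p\|_K^2,\qquad \max_J v^2\le|J|^{-1}\|v\|_J^2+2\|v\|_J\|v'\|_J.\tag{7}$$

Fix $\mathcal T$. For $v\in H^1_0(I)$ put
$$[v]^2=\sum_K\frac{h_K}{k^2}\sum_{a\in\partial K}v(a)^2.$$
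Let $Av\in V_{\mathcal T}$ have the same nodal values as $v$ and the same moments up to degree $k-2$ on each cell. Then $(Av)'$ is the cellwise projection of $v'$ onto $\mathbb P_{k-1}$. Hence
$$(q,(Av)')=(q,v')\quad(q\in Q_{\mathcal T}),\qquad \|Av\|\le\|(Av)'\|\le\|v'\|.\tag{8}$$
On the reference cell,
$$Av=\Pi_{k-2}v+\alpha_+R_k(x)+\alpha_-R_k(-x),\qquad \alpha_\pm=(v-\Pi_{k-2}v)(\pm1),\tag{9}$$
and (5), (6) give
$$\alpha_\pm^2\le2v(\pm1)^2+(k-1)^2\|v\|^2.\tag{10}$$

**Lemma 5.** *Let $\mathcal T$ have at least two cells. There is a linear map $B:H^1_0(I)\to V_{\mathcal T}$ with $(Bv,q)=(v,q)$ for all $q\in Q_{\mathcal T}$, and*
$$\|Bv\|^2\le Ck\,(\|v\|^2+[v]^2),\qquad \|(Bv)'\|^2\le\frac{Ck}{\kappa(\mathcal T)}\|v'\|^2.$$

*Proof.* For each cell $K$ choose a longest neighbour $K'$. Let $a$ be their common node, and write $h=h_K$, $h'=h_{K'}$. Thus $h'\ge\kappa(\mathcal T)h$. The function
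$$\psi_K=R_k^{K,a}-\frac{h'}{h+h'}\,\ell_k^{K,a}+\frac h{h+h'}\,\ell_k^{K',a}$$
is continuous and belongs to $V_{\mathcal T}$. Let $q\in Q_{\mathcal T}$. By (5) and the continuity of $q$ at $a$, the last two terms cancel when tested with $q$. So $(\psi_K,q)=(R_k^{K,a},q)$. By (6),
$$\|\psi_K\|^2\le Ch/k,\qquad \|\psi_K'\|^2\le Ck^2/(\kappa(\mathcal T)h).$$

Let $\hat v$ be the pull-back of $v|_K$ to $(-1,1)$, with $a$ corresponding to $1$, and put $c_K=-(\hat v',L_k)$. We claim that
$$(\hat v-A\hat v,p)=c_K(R_k,p)\qquad\text{for all }p\in\mathbb P_{k-1}.$$
Both sides vanish for $p\in\mathbb P_{k-2}$. For $p=L_{k-1}=(L_k-L_{k-2})'/(2k-1)$, integration by parts shows that both equal $c_K/(2k-1)$. Hence $Bv=Av+\sum_Kc_K\psi_K$ has the required moments.

Estimating $c_K$ directly, and again after integrating by parts, gives
$$c_K^2\le\frac{h}{2k}\|v'\|_K^2,\qquad c_K^2\le C\Big(\sum_{b\in\partial K}v(b)^2+\frac{k^2}h\|v\|_K^2\Big).$$
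Each cell lies in the support of at most three of the $\psi_K$. Also, (9) and (10) give $\|Av\|^2\le Ck(\|v\|^2+[v]^2)$. Together with (8), these estimates prove both bounds. ∎

We write $A_i,B_i$ for the operators associated with $\mathcal T_i$. We shall use the fact that the norm of a tensor product of operators between inner product spaces is the product of their norms.

Let $W$ be the span of the products $w_1(x_1)\cdots w_d(x_d)$ with $w_i\in H^1_0(I)$. It is dense in $H^1_0(\omega)$. Define
$$N(q)=\sup_{\boldsymbol v\in W^d}\frac{(q,\operatorname{div}\boldsymbol v)}{\|\partial_1\cdots\partial_d\boldsymbol v\|}.$$
Then $N(q)=0$ only if $q$ is constant.

**Lemma 6.** *Let $d\ge1$ and assume Hypothesis 1. Then $N(q)^2\le Ck^{d-1}\kappa^{-1}\Phi(q)^2$ for all $q\in M_{\mathcal P}$. In particular, $\beta_{\mathcal P}>0$.*

*Proof.* Given $\boldsymbol v\in W^d$, define $\tilde v_i$ by applying $A_i$ in the variable $x_i$, and $B_j$ in each other variable $x_j$, to $v_i$. Then $\tilde{\boldsymbol v}\in\boldsymbol V_{\mathcal P}$ and $(q,\operatorname{div}\tilde{\boldsymbol v})=(q,\operatorname{div}\boldsymbol v)$.

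Since $\|w\|^2+[w]^2\le3\|w'\|^2$ on $H^1_0(I)$, Lemma 5 gives $\|B_jw\|^2\le Ck\|w'\|^2$. In a first derivative of $\tilde v_i$, at most one factor $B_j$ is differentiated. With (8) we get $|\tilde{\boldsymbol v}|_1^2\le Ck^{d-1}\kappa^{-1}\|\partial_1\cdots\partial_d\boldsymbol v\|^2$. ∎

### 5.2. Proof of Theorem 1

Constants here may depend on $d$, $k$ and $\mathcal T_1,\dots,\mathcal T_{d-1}$. Write $x=(x',x_d)$, and let $P$ be the $L^2$ projection onto $V_1\otimes\dots\otimes V_{d-1}$ in the variable $x'$. By Lemma 5, no nonzero element of $Q_i$ is orthogonal to $V_i$ for $i<d$. So $\|Pp\|\ge c\|p\|$ on the fixed finite-dimensional space $Q_1\otimes\dots\otimes Q_{d-1}$.

For $q\in M_{\mathcal P}$, put $\bar q(x')=\int_0^1q\,dx_d$ and $g=q-\bar q$. The function
$$v_d(x)=\int_0^{x_d}Pg(x',t)\,dt$$
belongs to $V_1\otimes\dots\otimes V_d$, and $(q,\partial_dv_d)=\|Pg\|^2$. An inverse inequality in $x'$ gives $|v_d|_1\le C\|Pg\|$. Hence $\|g\|\le C\Phi(q)$.

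By Lemma 6 in dimension $d-1$, there is a discrete velocity $\boldsymbol w(x')$ with $(\bar q,\operatorname{div}\boldsymbol w)=\|\bar q\|^2$ and $|\boldsymbol w|_1\le C\|\bar q\|$. Testing with $(6x_d(1-x_d)\boldsymbol w,0)\in\boldsymbol V_{\mathcal P}$ gives $\|\bar q\|\le C(\Phi(q)+\|g\|)$. Thus $\|q\|\le C\Phi(q)$. ∎

### 5.3. A one-dimensional estimate

All constants in this subsection are absolute. For a length scale $s>0$, put
$$\|v\|_{(s)}^2=\|v'\|^2+s^{-2}\|v\|^2,\qquad D_s(q)=\sup_{v\in V_{\mathcal T}}\frac{(q,v')}{\|v\|_{(s)}}.$$
The operator $A$ is not bounded in $\|\cdot\|_{(s)}$ uniformly in $k$ and $s$. We first modify it slightly.

**Lemma 7.** *For $v\in H^1_0(I)$, $s>0$ and $0<\varepsilon\le1$, there is $v_\varepsilon\in V_{\mathcal T}$ with*
$$\|(v_\varepsilon-Av)'\|^2\le C\varepsilon\|v\|_{(s)}^2,\qquad \|v_\varepsilon\|_{(s)}^2\le C\big(\varepsilon^{-1}\|v\|_{(s)}^2+s^{-2}[v]^2\big).$$

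*Proof.* *Step 1.* For $n\ge1$ and $0<\tau\le n^2$, let $m=\lceil\tau/(2n)\rceil\le\lceil n/2\rceil$ and
$$S_{n,\tau}=\frac1m\sum_{j=n-m+1}^nR_j .$$
This polynomial has the same end values as $R_n$. Its Legendre coefficients lie in $[0,1/m]$. They vanish except for the $m+1$ indices $i\in[n-m,n]$, and these satisfy $2i+1\ge n$. Also, $\|(R_n-R_j)'\|^2=(n^2-j^2)/2\le n(m-1)$ for each $j$ in the sum. Therefore
$$\|S_{n,\tau}\|^2\le\frac4{mn}\le\frac8\tau,\qquad \|(R_n-S_{n,\tau})'\|^2\le\frac\tau2.\tag{11}$$

*Step 2.* Map a cell $K$ to $(-1,1)$, and keep the name $v$. Put $t=h_K/(2s)$ and $T^2=\|v'\|^2+t^2\|v\|^2$. We claim that
$$t\,\alpha_\pm^2\le CT^2.\tag{12}$$
Inequalities of this type for the $L^2$ projection are known [14]; here is a direct proof for $\alpha_+$, the other sign being symmetric. If $t\le(k-1)^2$, take $S=S_{k-1,t}$. By (5) and integration by parts,
$$\alpha_+=(v',R_{k-1})=(v',S)-\big(v,(R_{k-1}-S)'\big),$$
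and (11) gives (12). If $t>(k-1)^2\ge1$, then (10) and (7) give $\alpha_+^2\le2t\|v\|^2+4\|v\|\|v'\|$, which again implies (12).

*Step 3.* Let $\tau=\min\{\varepsilon t,k^2\}$. Define $v_\varepsilon$ on the cell by replacing $R_k$ with $S_{k,\tau}$ in (9). The end values are unchanged, so $v_\varepsilon\in V_{\mathcal T}$. By (11) and (12),
$$\|(v_\varepsilon-Av)'\|^2\le C\tau(\alpha_+^2+\alpha_-^2)\le C\varepsilon T^2,$$
and hence $\|v_\varepsilon'\|\le CT$. Using (10) as well,
$$t^2\|v_\varepsilon\|^2\le Ct^2\|v\|^2+C\Big(\frac t\varepsilon+\frac{t^2}{k^2}\Big)(\alpha_+^2+\alpha_-^2)\le\frac C\varepsilon T^2+\frac{Ct^2}{k^2}\big(v(1)^2+v(-1)^2\big).$$
Scaling back and summing over the cells completes the proof. ∎

For a parameter $\Lambda\ge1$, define the K-functional
$$E_s(q)^2=\inf_{w\in H^1_0(I)}\big\{\|q-w\|^2+\Lambda^{-3}[w]^2+s^2\|w'\|^2\big\}.$$
The next lemma is the only place where $\gamma$ enters the lower bound.

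**Lemma 8.** *There is an absolute constant $C_0$ such that, for $\Lambda\ge1$, $0<s\le1/\Lambda$ and $q\in Q_{\mathcal T}$,*
$$E_s(q)^2\le C_0\Big(\frac{\Lambda^3}{\gamma(\mathcal T)}D_s(q)^2+\frac1\Lambda\|q\|^2\Big).$$

*Proof.* Write $D=D_s(q)$ and $\gamma=\gamma(\mathcal T)$. Call a cell *large* if $h_K>\Lambda^2k^2s$. Cut $I$ at all endpoints of large cells. Call a resulting interval $J$ *long* if $|J|\ge\Lambda s$, and *short* otherwise. Since $\Lambda s\le1$, a short interval is not all of $I$.

If $w\in H^1_0(I)$ vanishes at the cuts, then large cells do not contribute to $[w]$. Applying (7) on the other cells gives
$$[w]^2\le2\|w\|^2+4\Lambda^2s\|w\|\|w'\|\le4\Lambda^2\big(\|w\|^2+s^2\|w'\|^2\big).\tag{13}$$

*Step 1: smoothing on long intervals.* On each long $J$, let $u$ solve $u-s^2u''=q$ with $u'=0$ on $\partial J$. Then $\|u\|_J\le\|q\|_J$, and
$$Y^2:=\sum_{J\text{ long}}\big(\|q-u\|_J^2+s^2\|u'\|_J^2\big)=\sum_{J\text{ long}}(q,q-u)_J .$$
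In particular, $Y\le\|q\|$.

Put $v=-s^2u'$ on long intervals and $v=0$ elsewhere. Then $v\in H^1_0(I)$ vanishes at the cuts, and $(q,v')=\|v\|_{(s)}^2=Y^2$. By (13), $s^{-2}[v]^2\le4\Lambda^2Y^2$. Now (8) and Lemma 7 with $\varepsilon=\Lambda^{-2}$ yield
$$Y^2=(q,v_\varepsilon')+(q,(Av-v_\varepsilon)')\le C\Lambda DY+C\Lambda^{-1}\|q\|Y .$$
Therefore
$$Y^2\le C\big(\Lambda^2D^2+\Lambda^{-2}\|q\|^2\big).\tag{14}$$

*Step 2: the choice of $w$.* Put $w=u\cdot\min\{1,\operatorname{dist}(x,\partial J)/s\}$ on each long $J$, and $w=0$ on short intervals. Let $Z_J$ be the part of $J$ within distance $s$ of $\partial J$. By (7) and Young's inequality,
$$\|u\|_{Z_J}^2\le2s\big(|J|^{-1}\|u\|_J^2+2\|u\|_J\|u'\|_J\big)\le4\Lambda^{-1}\|q\|_J^2+2\Lambda s^2\|u'\|_J^2 .$$
We have $\|u-w\|_J\le\|u\|_{Z_J}$ and $s\|w'\|_J\le s\|u'\|_J+\|u\|_{Z_J}$. With (14), this gives
$$\sum_{J\text{ long}}\big(\|q-w\|_J^2+s^2\|w'\|_J^2\big)\le C\Lambda Y^2+C\Lambda^{-1}\|q\|^2\le C\big(\Lambda^3D^2+\Lambda^{-1}\|q\|^2\big).$$
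Moreover, $\|w\|\le\|q\|$ and $s\|w'\|\le2\|q\|$. So (13) gives $\Lambda^{-3}[w]^2\le20\Lambda^{-1}\|q\|^2$.

It remains to bound the sum, over short $J$, of
$$\|q\|_J^2=\|q-\langle q\rangle_J\|_J^2+|J|\langle q\rangle_J^2 .$$

*Step 3: oscillation on short intervals.* Let $v\in V_{\mathcal T}$ have derivative $q-\langle q\rangle_J$ on each short $J$ and vanish outside the short intervals. Then $(q,v')=\|v'\|^2$ and $\|v\|\le\Lambda s\|v'\|$. Hence
$$\sum_{J\text{ short}}\|q-\langle q\rangle_J\|_J^2\le2\Lambda^2D^2.\tag{15}$$

*Step 4: means on short intervals.* For each short $J$, choose an endpoint $a\in\partial J\cap I$ at which the bracket in (1) is at least $\gamma$. A short interval contains no large cell, so $K_a^{\rm out}$ is large. Consequently
$$k^2|J|/h_a^{\rm out}\le\Lambda^{-1}.\tag{16}$$
A given cell occurs as $K_a^{\rm out}$ for at most two intervals $J$. There are two cases.

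*Case 1: $h_a^{\rm in}/(k^2|J|)\ge\gamma/2$.* Since $q$ is continuous at $a$, we may apply (7) to $q$ on $K_a^{\rm out}$ and to $q-\langle q\rangle_J$ on $K_a^{\rm in}$. This gives
$$|J|\langle q\rangle_J^2\le2|J|\,q(a)^2+2|J|\big(q(a)-\langle q\rangle_J\big)^2\le\frac2\Lambda\|q\|_{K_a^{\rm out}}^2+\frac4\gamma\|q-\langle q\rangle_J\|_J^2 .$$
By (15), these intervals contribute at most $4\Lambda^{-1}\|q\|^2+8\Lambda^2\gamma^{-1}D^2$.

*Case 2: otherwise.* Now $k^2|J|/h_a^{\rm out}\ge\gamma/2$. Let $b$ be the other endpoint of $J$. Define $v_J\in V_{\mathcal T}$ by
$$v_J=\langle q\rangle_J\,(x-b)\ \text{ on }J,\qquad v_J=\langle q\rangle_J\,(a-b)\,\ell_k^{K_a^{\rm out},a}\ \text{ outside }J.$$
Write $X_J^2=|J|\langle q\rangle_J^2$. Then $(q,v_J')_J=\|v_J'\|_J^2=X_J^2$. By (6) and (16),
$$\|v_J'\|_{K_a^{\rm out}}^2\le\frac C\Lambda X_J^2,\qquad s^{-2}\|v_J\|^2\le\frac{|J|}{s^2}\Big(|J|+\frac{h_a^{\rm out}}{k^2}\Big)X_J^2\le\frac{3\Lambda^2}\gamma X_J^2 .$$
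Let $v=\sum v_J$ and $X^2=\sum X_J^2$, both summed over the intervals of Case 2. At most two of the supports overlap, so
$$X^2\le(q,v')+C\Lambda^{-1/2}X\|q\|\le C\Lambda\gamma^{-1/2}XD+C\Lambda^{-1/2}X\|q\|.$$
Thus $X^2\le C(\Lambda^2\gamma^{-1}D^2+\Lambda^{-1}\|q\|^2)$. Adding the bounds of Steps 2–4 proves the lemma. ∎

### 5.4. Proof of Theorem 3: the lower bound

Fix $\Lambda=\max\{1,2dC_0\}$, which depends only on $d$.

*Step 1: a spectral decomposition.* Let $\mu_i$ be Lebesgue measure on $I$ plus point masses at the interior nodes of $\mathcal T_i$, chosen so that
$$\int w^2\,d\mu_i=\|w\|^2+\Lambda^{-3}[w]^2\qquad(w\in H^1_0(I)).$$
The embedding $H^1_0(I)\subset L^2(\mu_i)$ is dense and compact. So $L^2(\mu_i)$ has an orthonormal basis $(e^i_n)_{n\ge1}$ in $H^1_0(I)$, with eigenvalues $\lambda^i_n>0$, such that
$$((e^i_n)',w')=\lambda^i_n\int e^i_nw\,d\mu_i\qquad(w\in H^1_0(I)).$$

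Identify $p\in L^2(I)$ with the element of $L^2(\mu_i)$ that equals $p$ away from the nodes and is zero at the nodes. This identification is an isometry. The coefficients of $p$ are the Lebesgue inner products $(p,e^i_n)$, and
$$\int(p-w)^2\,d\mu_i=\|p-w\|^2+\Lambda^{-3}[w]^2 .$$
Minimising coefficient by coefficient, we obtain for the partition $\mathcal T_i$
$$E_s(p)^2=\sum_n\frac{\lambda_n^i}{s^{-2}+\lambda_n^i}\,(p,e^i_n)^2.\tag{17}$$

Let $q\in M_{\mathcal P}$. For $\boldsymbol n\in\mathbb N^d$, put
$$e_{\boldsymbol n}=e^1_{n_1}\otimes\dots\otimes e^d_{n_d},\qquad \lambda_{\boldsymbol n}=\sum_i\lambda^i_{n_i},\qquad \hat q_{\boldsymbol n}=(q,e_{\boldsymbol n}).$$
Parseval's identity for the product measure gives $\|q\|^2=\sum\hat q_{\boldsymbol n}^2=\Sigma_0+\Sigma_1+\dots+\Sigma_d$, where
$$\Sigma_0=\sum_{\boldsymbol n}\frac{\Lambda^2}{\Lambda^2+\lambda_{\boldsymbol n}}\hat q_{\boldsymbol n}^2,\qquad \Sigma_i=\sum_{\boldsymbol n}\frac{\lambda^i_{n_i}}{\Lambda^2+\lambda_{\boldsymbol n}}\hat q_{\boldsymbol n}^2\quad(1\le i\le d).$$

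*Step 2: the terms $\Sigma_i$, $i\ge1$.* By symmetry, take $i=1$. For $\boldsymbol m=(m_2,\dots,m_d)$ define
$$q_{\boldsymbol m}(x_1)=\int_{I^{d-1}}q\prod_{j\ge2}e^j_{m_j}(x_j)\,dx_2\cdots dx_d,\qquad s_{\boldsymbol m}^{-2}=\Lambda^2+\sum_{j\ge2}\lambda^j_{m_j}.$$
Then $q_{\boldsymbol m}\in Q_1$, $s_{\boldsymbol m}\le1/\Lambda$ and $\sum\|q_{\boldsymbol m}\|^2=\|q\|^2$. Write $D_{\boldsymbol m}=D_{s_{\boldsymbol m}}(q_{\boldsymbol m})$. By (17) and Lemma 8,
$$\Sigma_1=\sum_{\boldsymbol m}E_{s_{\boldsymbol m}}(q_{\boldsymbol m})^2\le\frac C\gamma\sum_{\boldsymbol m}D_{\boldsymbol m}^2+\frac1{2d}\|q\|^2.\tag{18}$$

Choose $v_{\boldsymbol m}\in V_1$ with $(q_{\boldsymbol m},v_{\boldsymbol m}')=\|v_{\boldsymbol m}\|_{(s_{\boldsymbol m})}^2=D_{\boldsymbol m}^2$. For a finite set $F$ of indices, put
$$v=\sum_{\boldsymbol m\in F}v_{\boldsymbol m}\otimes B_2e^2_{m_2}\otimes\dots\otimes B_de^d_{m_d}\ \in V_1\otimes\dots\otimes V_d .$$
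Since $B_j$ preserves moments against $Q_j$, we have $(q,\partial_1v)=\sum_FD_{\boldsymbol m}^2$.

By Lemma 5, $\|B_jw\|^2\le Ck\Lambda^3\int w^2\,d\mu_j$ and $\|(B_jw)'\|^2\le Ck\kappa^{-1}\|w'\|^2$. The functions $e^j_n$ are orthogonal both in $L^2(\mu_j)$ and in $H^1_0(I)$. Hence, for $j\ge2$,
$$\|\partial_1v\|^2\le Ck^{d-1}\sum_F\|v_{\boldsymbol m}'\|^2,\qquad \|\partial_jv\|^2\le\frac{Ck^{d-1}}\kappa\sum_F\lambda^j_{m_j}\|v_{\boldsymbol m}\|^2 .$$
So $|v|_1^2\le Ck^{d-1}\kappa^{-1}\sum_FD_{\boldsymbol m}^2$. Testing with $(v,0,\dots,0)$ and letting $F$ exhaust the indices gives
$$\sum_{\boldsymbol m}D_{\boldsymbol m}^2\le Ck^{d-1}\kappa^{-1}\Phi(q)^2 .$$
Inserting this in (18), and summing over the $d$ directions, we find
$$\Sigma_1+\dots+\Sigma_d\le\frac{Ck^{d-1}}{\kappa\gamma}\Phi(q)^2+\frac12\|q\|^2.\tag{19}$$

*Step 3: the term $\Sigma_0$.* For a finite sum $z=\sum\lambda_{\boldsymbol n}^{-1}\hat q_{\boldsymbol n}e_{\boldsymbol n}$, we have
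$$|z|_1^2\le\sum\lambda_{\boldsymbol n}^{-1}\hat q_{\boldsymbol n}^2=(q,z),$$
because each $\mu_i$ dominates Lebesgue measure. It follows that $\Sigma_0\le\Lambda^2\|q\|_{-1}^2$.

Next, for each $\eta>0$ there is $C_\eta$, depending only on $\eta$ and $d$, such that
$$\|p\|_{-1}\le\eta\|p\|+C_\eta N(p)\qquad\text{for all }p\in L^2_0(\omega).\tag{20}$$
Otherwise there would be $p_j\in L^2_0(\omega)$ with $\|p_j\|=1$ and $\|p_j\|_{-1}>\eta+jN(p_j)$. A subsequence would converge weakly in $L^2_0$, and strongly in $H^{-1}$, to some $p$ with $\|p\|_{-1}\ge\eta$ and $N(p)=0$. This is impossible, since $N(p)=0$ forces $p=0$.

Note that (20) involves neither the mesh nor $k$. Taking $\eta=1/(4\Lambda)$ and applying Lemma 6, we get
$$\Sigma_0\le\tfrac18\|q\|^2+Ck^{d-1}\kappa^{-1}\Phi(q)^2 .$$
Together with (19), this gives $\frac38\|q\|^2\le Ck^{d-1}(\kappa\gamma)^{-1}\Phi(q)^2$, which is the lower bound in (2). ∎

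### 5.5. Proof of Theorem 3: the upper bounds

*The bound in (2).* On $(-1,1)$ we have $k(k-1)\ell_{k-1}=2R_k'-kL_{k-1}$. If $v\in\mathbb P_k$ and $v(1)=0$, then (5) gives $(v,R_k')=-(k+\frac12)(v,L_k)$. Therefore
$$|(\ell_{k-1},v)|=\frac{|(v,(2k+1)L_k+kL_{k-1})|}{k(k-1)}\le Ck^{-1/2}\|\ell_{k-1}\|\,\|v\|.$$

Let $K$ be the first cell of $\mathcal T_i$, and put $\phi_i=\ell_{k-1}^{K,0}\in Q_i$. By the last estimate, the $L^2$ projection of $\phi_i$ onto $V_i$ has norm at most $Ck^{-1/2}\|\phi_i\|$. Let $q=\phi_1\otimes\dots\otimes\phi_d$. In $(q,\partial_iv_i)$ we may replace each $\phi_j$ with $j\ne i$ by its projection. Hence $\Phi(q)\le Ck^{-(d-1)/2}\|q\|$.

Finally, (5) and (6) give $(\int_I\phi_i)^2\le\frac34\|\phi_i\|^2$. So $\|q-\langle q\rangle_\omega\|\ge\frac12\|q\|$, and the bound follows.

*The bound (3).* The test pressure is a continuous version of the corner mode of [2]. Write $\gamma=\gamma(\mathcal T_1)$. Since $\beta_{\mathcal P}\le1$, we may assume that $\gamma$ is smaller than a suitable absolute constant. Let $J=(a_1,a_2)$ attain the minimum in (1), and put $r=|J|$. At each interior endpoint $a$,
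$$h_a^{\rm in}\le\gamma k^2r,\qquad k^2r\le\gamma h_a^{\rm out}.$$
In particular, $r\le\frac14$. The function
$$\phi=\chi_J-\sum_{a\in\partial J\cap I}\ell_{k-1}^{K_a^{\rm in},a}$$
belongs to $Q_1$, and $\|\phi-\chi_J\|^2\le8\gamma r$ by (6). Put $q=\phi(x_1)\phi(x_2)$ and $\chi=\chi_J(x_1)\chi_J(x_2)$. Then $\|q-\chi\|\le C\sqrt\gamma\,r$, and so $\|q-\langle q\rangle_\omega\|\ge r/2$ for small $\gamma$. It now suffices to prove
$$|(\chi,\operatorname{div}\boldsymbol v)|\le C\sqrt\gamma\,r\,|\boldsymbol v|_1\qquad\text{for all }\boldsymbol v\in\boldsymbol V_{\mathcal P}.\tag{21}$$

By (7) on $K_a^{\rm out}$, or by the boundary condition when $a\in\partial I$, every $p\in V_1=V_2$ satisfies
$$p(a)^2\le3\gamma r^{-1}\|p\|^2\qquad(a\in\partial J).\tag{22}$$
Let $g(x_2,\dots,x_d)=v_1|_{x_1=a_2}-v_1|_{x_1=a_1}$, so that $\|g\|^2\le r\|\partial_1v_1\|^2$. Apply (22) to $\partial_2v_1$ in the variable $x_1$, and to $g$ in the variable $x_2$. This gives
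$$\|\partial_2g\|^2\le12\gamma r^{-1}\|\partial_2v_1\|^2,\qquad \|g|_{x_2=a_1}\|^2\le3\gamma\|\partial_1v_1\|^2 .$$
Hence
$$|(\chi,\partial_1v_1)|=\Big|\int_{J\times I^{d-2}}g\Big|\le r\,\|g|_{x_2=a_1}\|+r^{3/2}\|\partial_2g\|\le C\sqrt\gamma\,r\,|v_1|_1 .$$
The term $(\chi,\partial_2v_2)$ is symmetric to this one, and $(\chi,\partial_jv_j)=0$ for $j\ge3$. This proves (21). ∎

### 5.6. Proof of Corollary 4

This is the macro element argument of Boland and Nicolaides [11]. Let $\Phi$ now denote the supremum over the global velocity space, and put $\beta=\min_G\beta_{\mathcal P_G}$. Split a discrete pressure of zero mean as $q=q_0+q_1$, where $q_0|_G=\langle q\rangle_G$.

If $G=F\omega+b$, the transformation $\boldsymbol v=F\hat{\boldsymbol v}$ preserves the divergence. It changes the local inf-sup constant by at most the factor $\|F\|\|F^{-1}\|$. Summing local velocities therefore gives $\beta\|q_1\|\le C\Phi(q)$.

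The pair $\mathbb Q_2^d\times\mathbb P_0$ is uniformly stable on shape regular partitions such as $\Xi$ [8], and its velocities belong to our space. Hence $\|q_0\|\le C(\Phi(q)+\|q_1\|)$. Since $\beta\le1$, the result follows. ∎

## 6. The triangulated case

Let $d=2$, and cut each rectangle of $\mathcal P$ along either of its diagonals. Denote by $\Phi^\triangle$ and $\beta^\triangle_{\mathcal P}$ the quantities of §2.1 for the pair $\mathbb P_k^2\times\mathbb P_{k-1}$, with continuous pressures, on this triangulation. In this section constants depend only on $k$.

**Theorem 9.** *Let $k\ge2$. The following hold for every choice of the diagonals.*

1. *If $\mathcal T_1$ consists of two equal cells, then $\beta_{\mathcal P}^\triangle\ge c$ for every $\mathcal T_2$.*
2. *Under Hypothesis 1, $\beta_{\mathcal P}^\triangle\ge c\,\kappa^{3/2}\gamma^{1/2}$.*
3. *Under Hypothesis 1, if $\mathcal T_1=\mathcal T_2$, then $\beta_{\mathcal P}^\triangle\le C\gamma^{1/2}$.*

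The proof transfers the rectangular results by an anisotropic form of Verfürth's trick [22]. For a rectangle $K$ with sides $h_1,h_2$, let $\rho_K=\min\{h_1,h_2\}$, and put
$$\mathcal E(q)^2=\sum_K\rho_K^2\|\nabla q\|_K^2 .$$

**Lemma 10.** *Let $0<\sigma\le1$. Suppose that each rectangle $K$, after exchanging the coordinates if necessary, satisfies $h_2\le2h_1$ and shares a vertical side with a rectangle $K'$ of width at least $\sigma h_1$. Then $\mathcal E(q)\le C\sigma^{-1}\Phi^\triangle(q)$ for every discrete pressure $q$ on the triangulation.*

*Proof.* Let $\Phi_K$ be the supremum defining $\Phi^\triangle(q)$, restricted to velocities supported in $K\cup K'$. These sets have bounded overlap, so $\sum_K\Phi_K^2\le C\Phi^\triangle(q)^2$. It suffices to show that $h_2\|\nabla q\|_K\le C\sigma^{-1}\Phi_K$.

Let $e$ be the common side. Let $T\subset K$ and $T'\subset K'$ be the triangles adjacent to it, and let $b_e$ be its quadratic bubble. As in [9], $b_e\partial_2q$ is continuous, because $\partial_2q$ is the tangential derivative on $e$. We have
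$$(b_e\partial_2q,\partial_2q)\ge c\|\partial_2q\|_{T\cup T'}^2,\qquad |b_e\partial_2q|_1\le C(\sigma h_2)^{-1}\|\partial_2q\|_{T\cup T'}.$$
Testing with $(0,-b_e\partial_2q)$ gives $h_2\|\partial_2q\|_T\le C\sigma^{-1}\Phi_K$.

Let $T''$ be the other triangle of $K$, and $b_K$ the quadratic bubble of the diagonal. Let $p$ be the polynomial extension of $\partial_2q|_{T''}$ to $K$, so that $\|p\|_K\le C\|p\|_{T''}$. Testing with $(0,-b_Kp)$ gives
$$c\|p\|_{T''}^2\le(\partial_2q,b_Kp)_{T''}\le C\big(h_2^{-1}\Phi_K+\|\partial_2q\|_T\big)\|p\|_{T''}.$$
Thus $h_2\|\partial_2q\|_K\le C\sigma^{-1}\Phi_K$.

Finally, let $\bar q(x_1)\in\mathbb P_{k-1}$ be the trace of $q$ on the bottom side of $K$. Then
$$\|\partial_1(q-\bar q)\|_K\le Ch_1^{-1}\|q-\bar q\|_K\le C\|\partial_2q\|_K .$$
Testing with $(-b_K\bar q',0)$ gives $\|\bar q'\|_K\le C(h_2^{-1}\Phi_K+\|\partial_2q\|_K)$. This bounds $h_2\|\partial_1q\|_K$ as required. ∎

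### 6.1. Proof of Theorem 9

Let $n\in\{k-1,k\}$. On a rectangle $K$, the space $\mathbb Q_n$ and the continuous piecewise $\mathbb P_n$ space have the same equispaced Lagrange nodes. So nodal interpolation $\mathcal I$ is a bijection from the first onto the second. It preserves traces on $\partial K$, and it fixes polynomials in one variable.

In both spaces, the kernel of $\partial_i$ consists of the polynomials in the other variable. Norm equivalence on the unit square and scaling therefore give
$$c\|\partial_iu\|_K\le\|\partial_i\mathcal Iu\|_K\le C\|\partial_iu\|_K,\qquad \|u-\mathcal Iu\|_K\le C\rho_K\|\nabla u\|_K.\tag{23}$$

Let $q$ be a discrete pressure of zero mean on the triangulation, and put $\tilde q=\mathcal I^{-1}q$. By (23), $\|q-\tilde q\|\le C\mathcal E(q)$. Choose $\boldsymbol v\in\boldsymbol V_{\mathcal P}$ with $|\boldsymbol v|_1=1$ and
$$(\tilde q,\operatorname{div}\boldsymbol v)\ge\beta_{\mathcal P}\|\tilde q-\langle\tilde q\rangle_\omega\|\ge\beta_{\mathcal P}\|q\|-C\mathcal E(q).$$
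By (23), $|\mathcal I\boldsymbol v|_1\le C$, and
$$(q,\operatorname{div}\mathcal I\boldsymbol v)=(\tilde q,\operatorname{div}\boldsymbol v)+(q-\tilde q,\operatorname{div}\boldsymbol v)-(\nabla q,\mathcal I\boldsymbol v-\boldsymbol v)\ge\beta_{\mathcal P}\|q\|-C\mathcal E(q).$$
Lemma 10 now yields $\beta^\triangle_{\mathcal P}\ge c\,\sigma\beta_{\mathcal P}$.

In part 1, the assumption of Lemma 10 holds with $\sigma=1$, without exchanging coordinates. In part 2 it holds with $\sigma=\kappa$, on taking the longer side of each rectangle as horizontal. Theorems 1 and 3 give these two parts.

For part 3, use $J$, $r$ and $\chi$ from §5.5. Let $q$ be continuous and piecewise linear on the triangulation. Give it the value $1$ at the vertices in $(\bar J\setminus(\partial J\cap I))^2$ and the value $0$ at all other vertices. Then $|q-\chi|\le1$, and $q=\chi$ outside a set of area at most $4k^2\gamma r^2$. So $\|q-\chi\|\le C\sqrt\gamma\,r$.

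For a velocity $\boldsymbol v$ on the triangulation, $(\chi,\operatorname{div}\boldsymbol v)=(\chi,\operatorname{div}\mathcal I^{-1}\boldsymbol v)$, because $\mathcal I$ preserves traces on the sides of the rectangles. By (23), estimate (21) therefore holds for $\boldsymbol v$ too. The proof ends as in §5.5. ∎

Corollary 4 also holds for triangulated patches, with a constant depending in addition on $k$. In its proof, one replaces the coarse velocity by its interpolant.

## 7. Possible extensions

The exponents of $k$, $\gamma$ and $\kappa$ in (2) are each sharp when the other two parameters stay bounded above and away from zero. We have not determined the exact joint behaviour when several of them degenerate together. Nor have we found a two-sided formula for unrelated partitions $\mathcal T_1,\dots,\mathcal T_d$. Theorem 1 shows that such a formula must couple the directions, since a small value of $\kappa(\mathcal T_d)$ or $\gamma(\mathcal T_d)$ is harmless when the other partitions are fixed.

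The dependence on $k$ was not tracked in Theorems 1 and 9. Tetrahedral patches, non-affine macro elements and hanging nodes are not covered by the present arguments.

## References

1. M. Ainsworth, G. R. Barrenechea, A. Wachtel, Stabilization of high aspect ratio mixed finite elements for incompressible flow, *SIAM J. Numer. Anal.* 53 (2015).
2. M. Ainsworth, P. Coggins, The stability of mixed $hp$-finite element methods for Stokes flow on high aspect ratio elements, *SIAM J. Numer. Anal.* 38 (2000).
3. M. Ainsworth, P. Coggins, A uniformly stable family of mixed $hp$-finite elements with continuous pressures for incompressible flow, *IMA J. Numer. Anal.* 22 (2002).
4. T. Apel, S. Nicaise, The inf-sup condition for low order elements on anisotropic meshes, *Calcolo* 41 (2004).
5. T. Apel, H. M. Randrianarivony, Stability of discretizations of the Stokes problem on anisotropic meshes, *Math. Comput. Simulation* 61 (2003).
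6. G. R. Barrenechea, A. Wachtel, The inf-sup stability of the lowest order Taylor–Hood pair on affine anisotropic meshes, *IMA J. Numer. Anal.* 40 (2020). Numbering refers to arXiv:1710.07857.
7. C. Bernardi, Y. Maday, Spectral methods, in *Handbook of Numerical Analysis* V, North-Holland, 1997.
8. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
9. D. Boffi, Stability of higher order triangular Hood–Taylor methods for the stationary Stokes equations, *Math. Models Methods Appl. Sci.* 4 (1994).
10. D. Boffi, Three-dimensional finite element methods for the Stokes problem, *SIAM J. Numer. Anal.* 34 (1997).
11. J. M. Boland, R. A. Nicolaides, Stability of finite elements under divergence constraints, *SIAM J. Numer. Anal.* 20 (1983).
12. M. Braack, G. Lube, L. Röhe, Divergence preserving interpolation on anisotropic quadrilateral meshes, *Comput. Methods Appl. Math.* 12 (2012).
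13. F. Brezzi, R. S. Falk, Stability of higher-order Hood–Taylor methods, *SIAM J. Numer. Anal.* 28 (1991).
14. J. M. Melenk, T. Wurzer, On the stability of the boundary trace of the polynomial $L^2$-projection on triangles and tetrahedra, *Comput. Math. Appl.* 67 (2014).
15. C. Schwab, *$p$- and $hp$-Finite Element Methods*, Oxford University Press, 1998.
16. D. Schötzau, C. Schwab, Mixed $hp$-FEM on anisotropic meshes, *Math. Models Methods Appl. Sci.* 8 (1998).
17. D. Schötzau, C. Schwab, R. Stenberg, Mixed $hp$-FEM on anisotropic meshes II: Hanging nodes and tensor products of boundary layer meshes, *Numer. Math.* 83 (1999).
18. R. Stenberg, Error analysis of some finite element methods for the Stokes problem, *Math. Comp.* 54 (1990).
19. R. Stenberg, M. Suri, Mixed $hp$ finite element methods for problems in elasticity and Stokes flow, *Numer. Math.* 72 (1996).
20. C. Taylor, P. Hood, A numerical solution of the Navier–Stokes equations using the finite element technique, *Comput. & Fluids* 1 (1973).
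21. A. Toselli, C. Schwab, Mixed $hp$-finite element approximations on geometric edge and boundary layer meshes in three dimensions, *Numer. Math.* 94 (2003).
22. R. Verfürth, Error estimates for a mixed finite element approximation of the Stokes equations, *RAIRO Anal. Numér.* 18 (1984).
23. W. Zulehner, A short note on inf-sup conditions for the Taylor–Hood family $Q_k$–$Q_{k-1}$, arXiv:2205.14223.
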